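\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Facial Thue choice index via an extremal set]{On the facial Thue choice index via an extremal set of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge colouring of a plane graph is \emph{facial nonrepetitive} if no path running along a face carries the same sequence of colours on its first and second half. Przyby\l o proved by entropy compression that such a colouring can be chosen from any lists of size $12$. We give a proof in a few lines, with no algorithm, no recurrence and no induction. We take a set $S$ of edges which maximizes the number of its facial nonrepetitive colourings divided by $4^{|S|}$, and one double count, of the kind introduced by Rosenfeld, shows that $S$ contains every edge. Maximizing over a smaller family of sets shows that lists of size $9$ suffice, one less than in the bound of Gon\c{c}alves, Montassier and Pinlou.
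\end{abstract}

\maketitle

\section{Introduction}
A \emph{repetition} is a sequence of the form $a_1\ldots a_ha_1\ldots a_h$ with $h\geq 1$, and a sequence is \emph{nonrepetitive} if no block of its consecutive terms is a repetition. Thue~\cite{Thue} constructed nonrepetitive sequences of every length over three symbols. Grytczuk, Przyby\l o and Zhu~\cite{GPZ} showed that they still exist if each term must be taken from its own list of four symbols. Grytczuk, Kozik and Micek~\cite{GKM} reproved this by the entropy-compression method, which stems from the work of Moser and Tardos~\cite{MT}. A recent computer-assisted proof of Rosenfeld~\cite{Rosenfeld3} brings the size of the lists down to three.

We are concerned with the analogous problem for a finite plane graph $G=(V,E)$. The faces of $G$ are bounded by closed walks, called \emph{boundary walks}, and a \emph{facial path} is a path which forms a segment of one of them. An edge colouring is \emph{facial nonrepetitive} if the colours along every facial path form a nonrepetitive sequence. Havet, Jendrol', Sot\'ak and \v{S}krabul'\'akov\'a~\cite{HJSS} proved that $8$ colours always suffice for this. The \emph{facial Thue choice index} $\pi'_{fl}(G)$ is the least $k$ such that, whenever each edge is given a list of at least $k$ colours, a facial nonrepetitive colouring can be chosen from the lists. Schreyer and \v{S}krabul'\'akov\'a~\cite{SS} deduced $\pi'_{fl}(G)\leq 291$ from the Lov\'asz Local Lemma, and Przyby\l o~\cite{Przybylo} then obtained the following.

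\begin{theorem}\label{main}
Every plane graph $G$ satisfies $\pi'_{fl}(G)\leq 12$.
\end{theorem}

The proof in~\cite{Przybylo} runs a randomized colouring algorithm, reconstructs its input from a log, and counts the logs by solving a linear recurrence. Gon\c{c}alves, Montassier and Pinlou~\cite{GMP} refined this method and reached the bound $10$, the best one we have found in the literature.

The simplest route to Theorem~\ref{main} previously available is, to our knowledge, the counting method of Rosenfeld~\cite{Rosenfeld}, a relative of the Local Cut Lemma of Bernshteyn~\cite{Bernshteyn}. Indeed, the theorem follows from the general form of that method given by Wanless and Wood~\cite{WW}. There one passes to a stronger statement: adding any edge to any set of edges multiplies the number of valid colourings by at least a fixed factor. This is proved by induction, and each step combines a double count with chains of earlier instances of the statement.

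We keep Rosenfeld's double count (Observation~\ref{count} below), but we need neither the stronger statement, nor the induction, nor the chains. The count is applied once, to a set of edges which maximizes a certain ratio, and every term in it is bounded directly by maximality. This choice, similar in spirit to the one in Petridis's proof of the Pl\"unnecke inequalities~\cite{Petridis}, is the new ingredient.

Section~2 contains the whole proof of Theorem~\ref{main} and relies on no outside result. In Section~3 we comment on the argument and use it to lower the bound to $9$.

\section{The Extremal Set}
Let $G=(V,E)$ be a plane graph with a list of colours on each edge. By discarding surplus colours, we may assume that all lists have the same size~$k$.

\subsection{Double counting}
A colouring of a set $S\subseteq E$ from the lists is \emph{good} if no facial path with all its edges in $S$ is coloured as a repetition. Let $N(S)$ be the number of good colourings of $S$, so that $N(\emptyset)=1$. Subpaths of facial paths are facial, so our aim is to show that $N(E)>0$.

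\begin{observation}\label{count}
If $S\subseteq E$ and $e\in E\smallsetminus S$, then
\begin{equation}\label{key}
kN(S)\leq N(S\cup\{e\})+\sum_P N(S\smallsetminus H_P),
\end{equation}
where $P$ ranges over the facial paths of even length with $e\in E(P)\subseteq S\cup\{e\}$, and $H_P$ is the edge set of the half of $P$ containing $e$.
\end{observation}

\begin{proof}
There are $kN(S)$ colourings of $S\cup\{e\}$ which are good on $S$. Each of them is either good, or forms a repetition on one of the paths $P$. In the latter case the colours on $H_P$ copy those on the other half of $P$. So, given $P$, the colouring is determined by its restriction to $S\smallsetminus H_P$, which is good.
\end{proof}

As noted in~\cite{Przybylo}, at most $4h$ of the paths $P$ have length $2h$: the edge $e$ appears twice on the boundary walks altogether, and each appearance lies in at most $2h$ segments of that length. For each such path, $|S\smallsetminus H_P|=|S|+1-h$.

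\subsection{Extremal choice}
Let $k=12$, and choose $S\subseteq E$ with $N(S)/4^{|S|}$ as large as possible. Thus
\begin{equation}\label{max}
N(T)\leq 4^{|T|-|S|}N(S)\qquad\text{for every }T\subseteq E.
\end{equation}
Taking $T=\emptyset$ shows that $N(S)>0$. If some edge $e$ lay outside $S$, then inserting~(\ref{max}) into~(\ref{key}) and dividing by $N(S)$ would give
$$12\leq 4+\sum_{h\geq 1}4h\cdot 4^{1-h}=4+\frac{64}{9}<12.$$
Hence $S=E$, so $N(E)>0$, and Theorem~\ref{main} is proved.\qed

\section{Concluding remarks}
We have used only two properties of $G$: every edge appears twice on the boundary walks, and the edges of a facial path are distinct. The proof therefore applies equally to facial trails, and to graphs cellularly embedded in any surface. Like the inductive counting method, it yields exponentially many colourings, since~(\ref{max}) with $S=E$ and $T=\emptyset$ reads $N(E)\geq 4^{|E|}$. Unlike entropy compression, it comes with no algorithm for finding one.

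Theorem~\ref{main} required no care in picking the edge $e$. Gon\c{c}alves, Montassier and Pinlou~\cite{GMP} used the medial graph to ensure that the edge being coloured lies next to an uncoloured one, which leaves fewer paths to consider. In this way they coloured all edges but one from lists of size $9$, whence their bound of $10$. In our setting their idea amounts to maximizing over a smaller family of sets, and inequality~(\ref{key}) then takes care of the last edge too.

\begin{theorem}\label{nine}
Every plane graph $G$ satisfies $\pi'_{fl}(G)\leq 9$.
\end{theorem}

\begin{proof}
Let $k=9$. Components can be coloured separately, so assume that $G$ is connected and has $m\geq 1$ edges. Let $M$ be the graph with vertex set $E$ in which two distinct edges of $G$ are adjacent if they are consecutive on a boundary walk. Edges which are consecutive around a vertex of $G$ are adjacent in $M$, so $M$ is connected.

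Call $S\subseteq E$ \emph{admissible} if $E\smallsetminus S$ is nonempty and induces a connected subgraph of $M$. Choose an admissible $S$ with $N(S)/3^{|S|}$ as large as possible. The empty set is admissible, so $N(S)>0$. Take a spanning tree of $M[E\smallsetminus S]$, and let $e$ be a leaf of this tree, or its only vertex. Each set $H_P$ in~(\ref{key}) is connected in $M$ and contains $e$. Hence $S\smallsetminus H_P$ is admissible, and if $P$ has length $2h$, then
\begin{equation}\label{max3}
N(S\smallsetminus H_P)\leq 3^{1-h}N(S).
\end{equation}

Suppose that $|E\smallsetminus S|\geq 2$. Then $S\cup\{e\}$ is admissible, so $N(S\cup\{e\})\leq 3N(S)$. Moreover, one of the two appearances of $e$ on the boundary walks is next to an edge $f\notin S\cup\{e\}$. A segment which contains this appearance and avoids $f$ must stop just short of $f$, so there is at most one of each length. Thus at most $2h+1$ of the paths $P$ have length $2h$, and~(\ref{key}) and~(\ref{max3}) give the contradiction
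$$9\leq 3+\sum_{h=1}^{m}(2h+1)3^{1-h}<3+\frac92+\frac32=9.$$

Therefore $S\cup\{e\}=E$. Using~(\ref{key}) and~(\ref{max3}) once more, now with the general bound of $4h$ paths, we obtain
$$N(E)\geq\Bigl(9-\sum_{h=1}^{m}4h\cdot 3^{1-h}\Bigr)N(S)>0,$$
because the finite sum is strictly smaller than $\sum_{h\geq1}4h\cdot3^{1-h}=9$.
\end{proof}

This leaves a gap of one between Theorem~\ref{nine} and the bound of~\cite{HJSS} for colourings without lists. We do not know whether lists of size $8$ always suffice.

\end{document}
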